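\documentclass[twoside]{article}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Units and endomorphisms of Drinfeld half-spaces over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Langer's theorem that separable dominant endomorphisms of Drinfeld's half-space over a finite field are projective linear, whereas radicial ones need not extend to the projective space. The proof uses only invertible functions on the half-space and linear algebra. Logarithmic differentiation shows that the separable dominant endomorphisms form a finite group. Averaging shows that this group preserves the roots in the lattice of units, and this forces linearity. In particular, we reprove the theorem of R\'emy, Thuillier and Werner on automorphisms, over any extension of the base field.
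\end{abstract}

\section{Introduction}

Fix a finite field $k=\FF_q$ and an integer $n\ge 1$. Removing from $\PP^n$ every hyperplane defined over $k$ leaves an affine variety $\Omega=\Omega(k^{n+1})$, known as Drinfeld's half-space. The purpose of this note is to give a short, self-contained proof of the following theorem of A.~Langer \cite[Theorem 1.1]{La}.

\begin{theorem}\label{main}
\begin{enumerate}
\item If a $k$-endomorphism of $\Omega$ is dominant and separable, then it is the restriction of an element of $\PGL_{n+1}(k)$. In particular, it is an automorphism.
\item If $n\ge 2$, then $\Omega$ has a radicial $k$-endomorphism $\psi$ which is not the restriction of any $k$-endomorphism of $\PP^n$.
\end{enumerate}
\end{theorem}

The condition $n\ge 2$ is implicit in \cite{La}. It is needed because a rational self-map of $\PP^1$ is always a morphism.

For automorphisms, the first assertion is due to R\'emy, Thuillier and Werner \cite{RTW}. The earlier proofs known to us all pass through the wonderful compactification $\tilde X$ of $\Omega$, which is obtained by blowing up all $k$-rational linear subspaces. They first extend the map to $\tilde X$, and then use intersection theory to show that it comes from $\PP^n$. We need neither step, and we do no blowing up. Our argument runs as follows.

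\begin{itemize}
\item There are only finitely many functions $u$ on $\Omega$ such that $u$ and $u-1$ are invertible and $du\ne 0$. Separable dominant endomorphisms permute them, and so form a finite group $G$.
\item Being finite, $G$ preserves a positive definite form on the lattice of units modulo constants. Since $\PGL_{n+1}(k)\subset G$ is doubly transitive on the hyperplanes, this form is a multiple of the standard one. Its shortest non-zero vectors are the ratios of two linear forms. So $G$ preserves these ratios, and it follows at once that $G$ acts linearly.
\end{itemize}

This works over any extension of $k$ (see Theorem \ref{separable}), so it also gives the whole of \cite[Theorem 1.1]{RTW}.

\medskip

For the second assertion we use Langer's map $\psi$, which sends a point $x$ to the hyperplane through $x,\Fr(x),\dots,\Fr^{n-1}(x)$. In \cite{La} its properties are deduced from a study of a singular compactification of $\Omega$ and of its boundary. We check them directly on $\Omega$. The refinement \cite[Theorem 1.2]{La} then becomes a formal consequence.

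\begin{theorem}\label{diagram}
The endomorphism $\psi$ is finite and radicial, and $\psi^2=\Fr_\Omega^{n-1}$. If $X\subset\PP^n\times\PP^n$ is the closure of its graph and $\pi$ is the first projection, then there are a projective $k$-variety $Y$ and a commutative diagram
$$\xymatrix{
Y\ar[d]_{\varphi_Y}&X\ar[l]_{f}\ar[r]^{\pi}\ar[d]^{\varphi_X}&\PP^n\ar[d]^{\varphi}\\
\PP^n&X\ar[l]^{\pi}\ar[r]_{f}&Y
}$$
with $f$ and $\pi$ birational and with $\varphi_X$, $\varphi_Y$, $\varphi$ finite, surjective and radicial. Moreover, $\psi=\pi\circ\varphi_X\circ\pi^{-1}$ and
$$\varphi_X^2=\Fr_X^{n-1},\qquad \varphi_Y\circ\varphi=\Fr_{\PP^n}^{n-1},\qquad \varphi\circ\varphi_Y=\Fr_Y^{n-1}.$$
\end{theorem}

\subsection*{Relation to other work}

The extension to $\tilde X$ is obtained in \cite{RTW} by means of Berkovich spaces, and by Kurul and Werner \cite{KW} by means of Bergman fans. Langer, following an idea of Esnault and Srinivas, obtains it from the ampleness of the log canonical divisor of $\tilde X$, and he refers to \cite{RTW} for the descent to $\PP^n$. Recently J.~Muller \cite{Mu} has treated general Deligne--Lusztig varieties of Coxeter type. He uses Langer's extension lemma, Hansen's canonical bundle formula, Tits' theorem on isomorphisms of buildings, and self-intersection numbers of boundary curves. We make no claim about these more general varieties.

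The ingredients of our proof of Theorem \ref{main}.1 are classical, and what we believe to be new is their combination. The action on the lattice of units already appears in \cite{RTW} and \cite{KW}. Lemma \ref{finite-set} is the familiar treatment of the unit equation in positive characteristic by differentiation (cf.\ \cite{Ma} and \cite{Vo}). Passing from injectivity to bijectivity on a finite set is an elementary counterpart of Iitaka's argument with pluricanonical forms, used in \cite[Lemma 6.4]{La}. Averaging a quadratic form is the standard way of studying finite groups of integral matrices.

The constructions in Section \ref{inseparable} are not ours. The map $\psi$ occurs, in another form, in the work of Pink and Schieder \cite[Proposition 9.1]{PS}. Its description by minors, the identity (\ref{shift}) and the definitions of $\varphi_X$ and $Y$ come from \cite[Section 5]{La}. We have only shortened the verification. None of the results quoted in this subsection is used in the proofs.

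\subsection*{Notation}

We write $p$ for the characteristic of $k$. A variety is an integral separated scheme of finite type over a field. For a $k$-variety $Z$, the endomorphism $\Fr_Z$ is the identity on points of $Z$ and the $q$-th power map on $\cO_Z$. It commutes with all $k$-morphisms, and it is finite, surjective and radicial. Hence if $a$ and $b$ are morphisms of $k$-varieties such that $b\circ a$ and $a\circ b$ are powers of $\Fr$, then $a$ and $b$ are also finite, surjective and radicial.

For a vector $x$ with entries in $\bar k$, we denote by $x^{(i)}$ the vector of their $q^i$-th powers. We set $\langle x,y\rangle=\sum x_iy_i$. Thus $[x]\in\Omega(\bar k)$ if and only if $\langle a,x\rangle\ne 0$ for all non-zero $a\in k^{n+1}$.

\section{Preliminaries}

\subsection{Frobenius twists of a vector}

The following lemma is classical and goes back to Moore.

\begin{lemma}\label{Moore}
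If the entries of $x\in\bar k^m$ are linearly independent over $k$, then $x^{(0)},\dots,x^{(m-1)}$ are linearly independent over $\bar k$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i<m}c_ix^{(i)}=0$. The polynomial $\sum_{i<m}c_iT^{q^i}$ defines a $k$-linear function, so it vanishes at all $q^m$ elements of the $k$-span of the entries of $x$. Its degree is less than $q^m$, so it is zero.
\end{proof}

\subsection{The lattice of units}\label{lattice}

Let $\cH$ be the finite set of $k$-rational hyperplanes in $\PP^n$. We give $\ZZ^{\cH}$ the standard form $|\sum m_HH|^2=\sum m_H^2$, and we set
$$\Lambda=\Big\{\sum m_HH\in\ZZ^{\cH}:\ \sum m_H=0\Big\}.$$
The elements $a\in\Lambda$ with $|a|^2=2$ are exactly the differences $H-H'$ of two distinct hyperplanes. We call them \emph{roots}.

Let $K$ be a field containing $k$. A non-zero rational function on $\PP^n_K$ is invertible on $\Omega_K$ exactly when its divisor is supported on the hyperplanes of $\cH$. Principal divisors on $\PP^n_K$ are those of degree zero, so we have an isomorphism
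$$\divi:\ \cO(\Omega_K)^\times/K^\times\stackrel{\sim}{\longrightarrow}\Lambda .$$
Through it, $K$-automorphisms of $\Omega_K$ act on $\Lambda$ by pull-back.

\begin{lemma}\label{form}
A real quadratic form $Q$ on $\Lambda$ that is invariant under $\PGL_{n+1}(k)$ is a multiple of the standard form.
\end{lemma}

\begin{proof}
The group $\PGL_{n+1}(k)$ is transitive on ordered pairs of distinct elements of $\cH$. So $Q$ takes the same value $2c$ on all roots, and the form $Q-c|\cdot|^2$ vanishes on all roots. Fix $H_0\in\cH$. The elements $H-H_0$ with $H\ne H_0$ form a basis of $\Lambda$, and both they and their pairwise differences are roots. By polarization, $Q-c|\cdot|^2=0$.
\end{proof}

\section{A radicial endomorphism that does not extend}\label{inseparable}

Define a vector $y(x)$ of $n+1$ homogeneous polynomials of equal degree in $k[x_0,\dots,x_n]$ by the identity
$$\langle z,y(x)\rangle=\det\big(x^{(0)},\dots,x^{(n-1)},z\big).$$
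If $x^{(0)},\dots,x^{(n-1)}$ are linearly independent, then $y(x)$ is, up to a scalar, the only non-zero vector orthogonal to all of them. Let $\psi$ be the rational map $[x]\mapsto[y(x)]$.

\begin{proposition}\label{psi}
The map $\psi$ is an endomorphism of $\Omega$ and $\psi^2=\Fr_\Omega^{n-1}$. In particular, $\psi$ is finite, surjective and radicial. If $n\ge 2$, then $\psi$ does not extend to an endomorphism of $\PP^n$.
\end{proposition}

\begin{proof}
Let $[x]\in\Omega(\bar k)$ and $y=y(x)$. By Lemma \ref{Moore}, the vectors $x^{(0)},\dots,x^{(n)}$ form a basis of $\bar k^{n+1}$. Suppose that $\langle a,y\rangle=0$ for some non-zero $a\in k^{n+1}$. Then $a=\sum_{i\le m}c_ix^{(i)}$ with $m<n$ and $c_m\ne 0$. But also $a=a^{(1)}=\sum_{i\le m}c_i^qx^{(i+1)}$, and the coefficients of $x^{(m+1)}$ in these two expressions differ. This contradiction shows that $y\ne 0$ and $[y]\in\Omega(\bar k)$.

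For $0\le j<n$ we have
\begin{equation}\label{shift}
\langle x^{(n-1)},y^{(j)}\rangle=\langle x^{(n-1-j)},y\rangle^{q^j}=0 .
\end{equation}
The vectors $y^{(0)},\dots,y^{(n-1)}$ are independent by Lemma \ref{Moore}, so $\psi([y])=[x^{(n-1)}]$. Hence $\psi^2=\Fr_\Omega^{n-1}$.

An extension of $\psi$ to $\PP^n$ would have square $\Fr_{\PP^n}^{n-1}$, so it would be injective on $\bar k$-points. Now take $x=(0,x_1,\dots,x_n)$ with $x_1,\dots,x_n$ linearly independent over $k$. By Lemma \ref{Moore}, the vectors $x^{(0)},\dots,x^{(n-1)}$ span the hyperplane $z_0=0$. So $\psi$ is defined at $[x]$ and takes the value $[1,0,\dots,0]$ there. For $n\ge 2$ there are infinitely many such points $[x]$, so no extension exists.
\end{proof}

This proves Theorem \ref{main}.2.

\begin{proof}[Proof of Theorem \ref{diagram}]
The first assertion is contained in Proposition \ref{psi}, and $\pi$ is birational by construction. The endomorphism $(x,y)\mapsto(y,\Fr^{n-1}(x))$ of $\PP^n\times\PP^n$ has square $\Fr^{n-1}$. For $x\in\Omega$ it sends $(x,\psi(x))$ to $(\psi(x),\psi^2(x))$. So it restricts to an endomorphism $\varphi_X$ of $X$ with $\varphi_X^2=\Fr_X^{n-1}$ and $\pi\circ\varphi_X\circ\pi^{-1}=\psi$.

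Let $\pi\circ\varphi_X=\varphi_Y\circ f$ be the Stein factorization, with $\varphi_Y:Y\to\PP^n$ finite. Since $X$ is integral and $\pi\circ\varphi_X$ is dominant and generically finite, $Y$ is integral and $f$ is birational.

The dominant rational map $\varphi=f\circ\varphi_X\circ\pi^{-1}:\PP^n\dashrightarrow Y$ satisfies
$$\varphi_Y\circ\varphi=\pi\circ\varphi_X^2\circ\pi^{-1}=\Fr_{\PP^n}^{n-1}.$$
If $\Spec A\subset\PP^n$ is an affine open subset and $\varphi_Y^{-1}(\Spec A)=\Spec B$, this shows that $\varphi^*B$ is integral over $(\Fr^{n-1})^*A\subset A$. As $A$ is normal, $\varphi^*B\subset A$. So $\varphi$ is a morphism, and the diagram commutes. Finally,
$$\varphi\circ\varphi_Y\circ f=\varphi\circ\pi\circ\varphi_X=f\circ\varphi_X^2=\Fr_Y^{n-1}\circ f,$$
so $\varphi\circ\varphi_Y=\Fr_Y^{n-1}$. The three relations imply that the vertical maps are finite, surjective and radicial.
\end{proof}

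\begin{remark}
In \cite{La}, $X$ is defined as the subscheme $X'\subset\PP^n\times\PP^n$ given by $\langle x^{(i)},y\rangle=0$ for $0\le i<n$. The two definitions agree. Indeed, over the open set where $y(x)\ne 0$ the scheme $X'$ is the graph of $\psi$. At any other point, Lemma \ref{Moore} shows that the entries of $x$ span a $k$-space of some dimension $r<n$, and that the fibre of $X'$ is $\PP^{n-r}$. For each $r$, such points lie on finitely many linear subspaces of dimension $r-1$. So the rest of $X'$ has dimension less than $n$, whereas every component of $X'$ has dimension at least $n$. Thus $X'$ is an irreducible and generically reduced complete intersection. Hence it is integral and equal to $X$.
\end{remark}

\section{Separable endomorphisms}\label{sep-section}

Let $K$ be any field containing $k$. The function field of $\Omega_K$ is $L=K(t_1,\dots,t_n)$, where $t_i=x_i/x_0$. We write $d:L\to\Omega^1_{L/K}$ for the universal derivation. Let $G$ be the monoid of separable dominant $K$-endomorphisms of $\Omega_K$, and put
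$$S=\{u\in\cO(\Omega_K):\ u\text{ and }u-1\text{ are invertible and }du\ne 0\}.$$
Note that $t_1,\dots,t_n\in S$.

\begin{lemma}\label{finite-set}
The set $S$ is finite.
\end{lemma}

\begin{proof}
The homomorphism $v\mapsto dv/v$ on $\cO(\Omega_K)^\times$ kills constants and $p$-th powers. So it factors through $\Lambda/p\Lambda$ and has finite image. For $u\in S$, both $\alpha=du/u$ and $\beta=du/(u-1)$ lie in this image. They determine $u$, because $u(\beta-\alpha)=\beta\ne 0$.
\end{proof}

\begin{proposition}\label{finite-group}
The monoid $G$ is a finite group.
\end{proposition}

\begin{proof}
Let $g\in G$. Since $L/g^*L$ is finite and separable, pull-back of differentials by $g$ is injective. Hence $g^*$ maps $S$ into $S$. It is injective because $g$ is dominant, so it permutes the finite set $S$. As $S$ contains the coordinates $t_i$, this permutation determines $g$. Therefore $G$ is finite, and every $g\in G$ satisfies $g^m=\id$ for some $m\ge 1$.
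\end{proof}

\begin{proposition}\label{roots}
The action of $G$ on $\Lambda$ sends roots to roots.
\end{proposition}

\begin{proof}
The quadratic form $Q(a)=\sum_{g\in G}|g^*a|^2$ on $\Lambda$ is positive definite and $G$-invariant. Since $G$ contains $\PGL_{n+1}(k)$, Lemma \ref{form} shows that $Q$ is a positive multiple of the standard form. So $G$ preserves the standard form, and with it the set of $a\in\Lambda$ such that $|a|^2=2$.
\end{proof}

The case $K=k$ of the next theorem is Theorem \ref{main}.1.

\begin{theorem}\label{separable}
Every separable dominant $K$-endomorphism of $\Omega_K$ is induced by an element of $\PGL_{n+1}(k)$.
\end{theorem}

\begin{proof}
Let $g\in G$ and $u_i=g^*t_i$. The divisors of $t_i$ and of $t_i-t_j=(x_i-x_j)/x_0$, for $i\ne j$, are roots. By Proposition \ref{roots}, so are the divisors of $u_i$ and $u_i-u_j$. Thus each of these functions is a ratio of linear forms with exactly one polar hyperplane. If the polar hyperplanes of $u_i$ and $u_j$ were different, then $u_i-u_j$ would have poles along both. So there is a common denominator:
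$$u_i=c_i\,\ell_i/\ell_0\qquad(i=1,\dots,n),$$
where $c_i\in K^\times$ and $\ell_0,\dots,\ell_n$ are linear forms over $k$. These forms are linearly independent because $g$ is dominant.

If $K=k$, the proof is complete. In general, $u_i-1$ is invertible on $\Omega_K$, so $c_i\ell_i=\ell_0$ defines a $k$-rational hyperplane, different from $\ell_0=0$. Evaluating at a $k$-point of this hyperplane with $\ell_0\ne 0$ gives $c_i\in k$. Hence $g=[\ell_0,c_1\ell_1,\dots,c_n\ell_n]\in\PGL_{n+1}(k)$.
\end{proof}

\begin{remark}
Proposition \ref{roots} cannot be proved by showing that all elements of $S$ are ratios of linear forms. For $n=2$ the function
$$\psi^*t_1=\frac{x_2x_0^q-x_0x_2^q}{x_1x_2^q-x_2x_1^q}$$
lies in $S$, and its divisor $a$ has $|a|^2=2q$. Averaging over $G$ lets us avoid describing $S$ altogether.
\end{remark}

\end{document}
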